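# Counter-rotating oscillators in any dimension: Universality of mixed synchronization

Claude

*Autonomous unpublished manuscript*

In this paper, we prove that mixed synchronization of counter-rotating oscillators is universal. For an oscillator of any dimension, we construct partners whose mean rotation is reversed in all planes at once, with the least possible number of anti-synchronized variables. We show that almost every such partner of a stable limit cycle, or of a chaotic attractor with a hyperbolic SRB measure, can be brought to stable mixed synchronization. The coupling is diffusive, and the anti-synchronized variables are neither transmitted nor forced. In general the coupling coefficients are polynomials in each oscillator's own state. Constant coefficients suffice for limit cycles and, with a suitable partner, for all three-dimensional flows outside one explicit degenerate case.

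## I. Introduction

Two oscillators are counter-rotating when their trajectories turn in opposite senses in phase space. Prasad [1] found numerically that diffusive coupling brings such a pair to mixed synchronization (MS), where some variables are in complete synchronization (CS) and the others in anti-synchronization (AS). He suggested that the effect is universal. Bhowmick, Ghosh and Dana [2] produced counter-rotation by changing the signs of one conjugate pair $a_{ij},a_{ji}$ in the linear part of the equations. They estimated the stability of MS for the Rössler and Lorenz systems by replacing the varying part of the Jacobian with a constant. Bhowmick, Bera and Ghosh [3] extended the rule to several conjugate pairs of a $3\times3$ matrix. Their evidence was a circuit experiment and simulations of the Sprott and Pikovsky–Rabinovich (PR) systems. Other work treats further circuits [4], lag synchronization [5] and chimera states [6]. To our knowledge, neither a construction valid for an arbitrary oscillator nor a general proof of stable MS has been given.

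Synchronization can also be imposed by designed couplings [7] and observers [8], which may act on every equation. The interest of [1–3] is that the AS variables are left alone, and we keep this requirement. Stability then becomes a problem of memoryless output feedback. Brockett [9] asked when a time-varying gain solves that problem for a constant linear system, and Weiss [10] proved nullification results for time-varying, scalar-input, discrete-time systems. State-dependent coupling of chaotic oscillators was used by Junge and Parlitz [11] and by Schröder *et al.* [12]. We borrow these two ideas, nullification and state-dependent gain. Our problem has the further constraint that the coupled variables must be compatible with reversing the rotation.

In this paper we remove the restrictions of [3] on the dimension and on the form of the equations, and we prove stability. The main result is Proposition-IV. It covers every exponentially stable limit cycle and every hyperbolic Sinai–Ruelle–Bowen (SRB) attractor with non-zero mean rotation, whatever the number of positive Lyapunov exponents. It also covers every other aperiodic motion whose mean Jacobian passes a simple algebraic test.

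The paper is arranged as follows. Sec. II constructs the counter-rotating partners. Sec. III treats constant coupling, first for limit cycles and then for chaotic flows. The general result is proved in Sec. IV, examples are given in Sec. V, and Sec. VI discusses its scope.

## II. Counter-rotating oscillators in any dimension: General theory

Consider a smooth system
$$\dot x=F(x),\qquad x\in\mathbb R^n, \tag{1}$$
with flow $\varphi_t$, Jacobian $J=DF$ and tangent map $\Phi_x(t)=D\varphi_t(x)$. An oscillation is described by an ergodic invariant probability measure $\mu$ with compact support $\Lambda$. We write $\langle\cdot\rangle$ for the $\mu$-average and put $\bar J=\langle J\rangle$.

The sense of rotation in the $x_i$–$x_j$ plane is the sign of the mean rate at which area is swept,
$$L_{ij}=\tfrac12\langle x_i\dot x_j-x_j\dot x_i\rangle=\langle x_i\dot x_j\rangle . \tag{2}$$
This antisymmetric matrix is known in time-series analysis as the lead matrix [13,14]. It does not depend on the origin, and the area rate of any two linear variables $a\cdot x$ and $b\cdot x$ is $a^TLb$. We write
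$$\operatorname{rank}L=2r$$
and assume $r\ge1$ throughout, since otherwise there is no mean rotation to reverse.

Changing the signs of conjugate elements need not reverse the rotation. The cycle $|z|=1$ of
$$\dot z=[1+i\omega-(1+ib)|z|^2]z$$
has angular velocity $\omega-b$. The rule of [3] changes this to $-\omega-b$, so for $b>\omega>0$ both oscillators turn clockwise. Changing the signs of the original variables is not enough either. It reverses $L_{ij}$ only when $x_i$ and $x_j$ receive opposite signs, which cannot hold for all three pairs among three variables.

We therefore take a general matrix $R$ with $R^2=I$ and define the partner of (1) by
$$\dot x=RF(Rx). \tag{3}$$
Its rotation matrix is $RLR^T$. We call $R$ a **mirror** if $RLR^T=-L$, that is, if the rotation is reversed in every plane. In linear coordinates $(u,v)$ with $R(u,v)=(u,-v)$, this condition says
$$L_{uu}=0,\qquad L_{vv}=0. \tag{4}$$
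On the manifold $x_2=Rx_1$, the variables $u$ are in CS and the variables $v$ are in AS.

An orthogonal transformation reduces $L$ to $r$ blocks of size $2\times2$ and a zero block. After rescaling, we have coordinates $(q,p,s)\in\mathbb R^r\times\mathbb R^r\times\mathbb R^{n-2r}$ in which $L_{qp}=I=-L_{pq}$ and all other blocks vanish. Let $A,B$ be symmetric $r\times r$ matrices with $\det(I-BA)\neq0$, and let $D$ be any $r\times(n-2r)$ matrix. Then
$$u=(p-Aq,\ s),\qquad v=q-Bp-Ds \tag{5}$$
are coordinates. Denote the corresponding involution by $R_\theta$, where $\theta=(A,B,D)$.

**Proposition-I.**

i) If two motions with rotation matrices $L$ and $-L$ are in MS, then the number of AS variables lies between $r$ and $n-r$.

ii) Every $R_\theta$ is a mirror with exactly $r$ AS variables.

iii) For any vector $c$ there is an orthogonal mirror with $r$ AS variables and $Rc=c$.

*Proof.* i) The blocks $L_{uu}$ and $L_{vv}$ of the two motions are both equal and opposite, so (4) holds. With $k$ AS variables, this gives $2r\le2\min(k,n-k)$.

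ii) The only possibly non-zero parts of $L_{uu}$ and $L_{vv}$ are $A^T-A$ and $B-B^T$, and both vanish.

iii) In each invariant plane of $L$, rotate the axes so that $c$ has no $q$-component. Then take $\theta=0$. ∎

Below, "almost every mirror" means $R_\theta$ for Lebesgue-almost every $\theta$. Such mirrors can be chosen arbitrarily close to an orthogonal one.

## III. Mixed synchronization under constant diffusive coupling

Let $P=(I+R)/2$, with range $W=\{v=0\}$ and kernel $V=\{u=0\}$. We couple the two oscillators by
$$\begin{aligned}
\dot x_1&=F(x_1)+\kappa_1K(x_1)P(x_2-x_1),\\
\dot x_2&=RF(Rx_2)+\kappa_2K(Rx_2)P(x_1-x_2),
\end{aligned} \tag{6}$$
where $K(x)$ maps $W$ to itself, $\kappa_i\ge0$ and $\kappa_1+\kappa_2=1$. Only the differences $u_2-u_1$ are exchanged, and they enter only the equations for $u$. The choice $\kappa_1=0$ is one-way coupling.

The MS manifold $x_2=Rx_1$ is invariant, and the coupling vanishes on it. Since $PR=RP=P$, the deviation $e=x_1-Rx_2$ has the variational equation
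$$\dot e=[J(\varphi_tx)-K(\varphi_tx)P]\,e. \tag{7}$$
As in [2,3], we call MS **stable** if the largest Lyapunov exponent $\lambda_{\max}$ of (7), taken with respect to $\mu$, is negative. The stable manifold theorem [15] then gives a local stable manifold transverse to the MS manifold at $\mu$-almost every point. For one-way coupling, every sufficiently small error decays exponentially along almost every drive orbit.

We begin with limit cycles, whose MS was left aside in [3].

**Proposition-II.** Let $\Lambda$ be an exponentially stable limit cycle in $\mathbb R^n$.

i) There are an orthogonal mirror and an original state variable $x_k$ such that every sufficiently weak positive diffusive coupling through $x_k$ alone gives stable MS.

ii) For almost every mirror, some constant $K$ gives stable MS.

*Proof.* We use the standard phase-response calculation [16]. Let $Z$ be the periodic solution of $\dot Z=-J^TZ$ with $Z\cdot F=1$. The matrix $\Gamma=\langle FZ^T\rangle$ has trace $1$. For $K=\varepsilon K_0$, first-order perturbation of the simple Floquet multiplier $1$ gives
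$$\lambda_{\max}=-\varepsilon\operatorname{tr}(K_0P\Gamma)+O(\varepsilon^2), \tag{8}$$
while the other multipliers stay inside the unit circle.

i) Some $\Gamma_{kk}$ is positive. Apply Proposition-I(iii) to the $k$-th unit vector $c$ and take $K_0=cc^T$. The trace in (8) is then $\Gamma_{kk}$.

ii) The block $\Gamma_{uu}$ vanishes exactly when the CS variables annihilate $\Gamma W$. This is a polynomial condition on $\theta$. As $A$ varies, the CS variables span all linear variables. As $B,D$ vary independently of $A$, the spaces $W$ span $\mathbb R^n$. Since $\Gamma\ne0$, the condition fails for almost every $\theta$. Take $K_0=\Gamma_{uu}^T$, which makes the trace positive. ∎

Next we allow chaotic motion with $r=1$, which includes every rotating three-dimensional flow. Strong coupling leaves only the conditional exponent of Pecora and Carroll [17]. We can tune this exponent by tilting the mirror, as one tunes a reduced-order observer [18].

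**Proposition-III.** Let $r=1$. Exclude the case in which $\bar J\xi=c\,\xi$ for all $\xi\in\operatorname{range}L$ with one constant $c\ge0$. Then there is a mirror with one AS variable and $\bar J_{vv}<0$. For $K=\varepsilon I$ and $\varepsilon>2b$,
$$\lambda_{\max}\le \bar J_{vv}+\frac{b^2}{\varepsilon-2b}, \tag{9}$$
where $b$ bounds the norms of the four blocks of $J$ on $\Lambda$. Hence MS is stable for all $\varepsilon>2b+b^2/|\bar J_{vv}|$.

*Proof.* Take a non-zero $\xi\in\operatorname{range}L$, so that $L=\xi\zeta^T-\zeta\xi^T$ for some $\zeta$. For any $\eta$ with $\eta\cdot\xi=1$, the involution $R=I-2\xi\eta^T$ sends $\xi$ to $-\xi$ and changes $\zeta$ by a multiple of $\xi$. It is therefore a mirror, with $v=\eta\cdot x$ and $J_{vv}=\eta^TJ\xi$.

If some such $\xi$ is not an eigenvector of $\bar J$, we can choose $\eta$ to give $\bar J_{vv}$ any negative value. Otherwise $\bar J$ acts on the range of $L$ as a scalar, which is negative by hypothesis.

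Put $\sigma=b/(\varepsilon-2b)$ and $H=|e_v|+\sigma|e_u|$. The upper right derivative of $H$ along (7) satisfies
$$\dot H\le(J_{vv}+\sigma b)|e_v|-\sigma b|e_u|\le(J_{vv}+\sigma b)H,$$
because $J_{vv}\ge-b$. The ergodic theorem gives (9). ∎

## IV. Mixed synchronization of general chaotic oscillators

We call $\mu$ *aperiodic* if $\Lambda$ is neither an equilibrium nor a periodic orbit. We call it *hyperbolic SRB* if it has a positive Lyapunov exponent, its zero exponent is simple, and its conditional measures on unstable manifolds are absolutely continuous. These conditional measures are then equivalent to volume [19].

**Proposition-IV.** Let $n$ and $r\ge1$ be arbitrary, and assume one of the following:

(a) $\Lambda$ is an exponentially stable limit cycle;

(b) $\mu$ is hyperbolic SRB;

(c) $\mu$ is aperiodic, and no eigenvalue of $\bar J$ with non-negative real part has two independent eigenvectors.

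Then, for almost every mirror, there is a polynomial $K(x)$ for which MS is stable in (6). If $\mu$ is aperiodic and no eigenvalue of $\bar J$ has two independent eigenvectors, $\lambda_{\max}$ can be made smaller than any prescribed number.

Case (a) is Proposition-II. From now on $\mu$ is aperiodic, so $n\ge3$ by the Poincaré–Bendixson theorem, and
$$\dim W=n-r\ge2 .$$
We first show that, for almost every mirror, the deviations which the coupling cannot detect or cannot influence decay by themselves. We then construct a gain that contracts the rest.

### A. Commuting blocks

A **block** is a non-zero subspace $E$ with three properties:

- it is invariant under all $J(x)$, $x\in\Lambda$;
- the restrictions $J(x)|_E$ commute;
- every complex eigenvalue of $\bar J|_E$ has at least two independent eigenvectors.

A **dual block** is defined in the same way with $J^T$. On a block, $\Phi_x(t)=\exp\int_0^tJ(\varphi_sx)\,ds$. The Lyapunov exponents there are thus the real parts of the eigenvalues of $\bar J|_E$. The same holds for $\Phi_x(t)^T$ on a dual block.

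**Lemma 1.** In cases (b) and (c), all exponents on blocks and dual blocks are negative.

*Proof.* Case (c) is immediate. In case (b), let $\lambda$ be an eigenvalue on a block or dual block. Its real part is a multiple Lyapunov exponent of (1), so it is not zero. Suppose that $\operatorname{Re}\lambda>0$.

The commuting matrices have a common eigenvector $\xi$ in the $\lambda$-eigenspace. Its eigenvalue $\alpha(x)$ has mean $\lambda$. Put
$$g_t(y)=\exp\int_0^t\alpha(\varphi_sy)\,ds,$$
so that $|g_t|\to\infty$ almost everywhere. Either $\xi$ can be taken real, in which case $g_t>0$, or its real and imaginary parts are independent. Let $\zeta$ be a real variable in the first case and a complex one in the second.

By the SRB property, there is an open piece $U$ of an unstable manifold in which volume-almost every point is $\mu$-typical. In particular $U\subset\Lambda$.

For a block, $\Phi_y(t)\xi=g_t(y)\xi$. Hence $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ are tangent to $U$ at typical points, and everywhere by continuity. So $U$ is locally foliated by flat intervals or discs $y+\operatorname{Re}(\zeta\xi)$. On each of them,
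$$\varphi_t(y+\operatorname{Re}\zeta\xi)=\varphi_t(y)+\operatorname{Re}(h_t(\zeta)\xi),\qquad dh_t=g_t\,d\zeta .$$

For a dual block, $\xi^T\Phi_y(t)=g_t(y)\xi^T$. Hence $\xi^T$ annihilates all vectors with non-positive exponent, and $\zeta=\xi^Ty$ is a submersion on $U$ near a typical point. So $U$ is locally foliated by intervals or discs with coordinate $\zeta$. On these, $h_t=\xi^T\varphi_t$ again satisfies $dh_t=g_t\,d\zeta$.

In both situations the functions $h_t$ are uniformly bounded, because $\Lambda$ is compact. By Fubini's theorem we can choose an interval or disc on which $|g_t|\to\infty$ almost everywhere. On an interval, $g_t>0$ and $\int g_t\,d\zeta$ is bounded, contradicting Fatou's lemma. On a disc, $h_t$ is holomorphic, and Cauchy's estimate bounds $g_t$ at each interior point. This is again a contradiction. ∎

### B. Deviations hidden from the coupling

Condition (4) prevents us from choosing $V$ and $W$ freely. The next lemma shows that the remaining freedom is enough.

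**Lemma 2.** Write $\mathbb R^n=\mathbb R^r\times\mathbb R^r\times\mathbb R^m\times\mathbb R^{m'}$. For $\tau=(\Sigma,\Delta)$, with $\Sigma$ symmetric $r\times r$ and $\Delta$ of size $m\times r$, let
$$V_\tau=\{(a,\Sigma a,\Delta a,0):a\in\mathbb R^r\}.$$
Given matrices $Y(t)$, $t\ge0$, with $Y(0)=I$, let
$$N_\tau=\{e:Y(t)e\in V_\tau\text{ for all }t\ge0\}.$$
For almost every $\tau$, either $N_\tau=0$ or $N_\tau$ lies in a subspace $E$, invariant under all $Y(t)$, of one of two kinds:

i) $\dim E\ge2$ and every $Y(t)|_E$ is scalar;

ii) $m=0$, $E=\mathbb R^r\times\mathbb R^r\times\{0\}$, and the $Y(t)|_E$ commute and are self-adjoint for the symplectic form $\Omega((a,b),(a',b'))=a\cdot b'-b\cdot a'$.

*Proof.* Let $d$ be the minimum of $\dim N_\tau$. At a minimizing $\tau$, finitely many times $t$ suffice to define $N_\tau$. They give a linear system that is polynomial in $\tau$ and has maximal rank on an open set $\Theta$ of full measure. On $\Theta$, therefore, $N_\tau$ has dimension $d$ and varies smoothly. We may assume $d\ge1$.

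Take $\tau\in\Theta$ and $0\ne e\in N_\tau$, and write $Y(t)e=(a(t),\Sigma a(t),\Delta a(t),0)$. Extend $e$ to a smooth local section of the spaces $N_\tau$. Its derivative $e'$ in a direction $(\Sigma',\Delta')$ satisfies
$$Y(t)e'-(0,\Sigma'a(t),\Delta'a(t),0)\in V_\tau\qquad(t\ge0). \tag{10}$$

Suppose that some $a(t_1)$ is independent of $a(0)$. Consider the directions with $\Sigma'a(0)=0$ and $\Delta'a(0)=0$. For these, (10) at $t=0$ gives $e'\in V_\tau$. If moreover $e'\in N_\tau$, then (10) forces $\Sigma'a(t_1)=0$ and $\Delta'a(t_1)=0$.

As the direction varies, $\Sigma'a(t_1)$ is an arbitrary vector orthogonal to $a(0)$, and $\Delta'a(t_1)$ is arbitrary. The vectors $e'$ therefore span at least $r-1+m$ dimensions of $V_\tau/N_\tau$, which has dimension $r-d$. It follows that $m=0$, that $d=1$, and that they span the whole quotient.

Let $E$ be as in ii). For unrestricted $\Sigma'$, equation (10) at $t=0$ shows that $e'$ also takes every value in $E/V_\tau$. So the scalar multiples of our section form a submersion into $E$, and they cover an open subset of $E$.

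For each $f$ in this open set, all the vectors $Y(t)f$ lie in one of the spaces $V_{\tilde\tau}$, on which $\Omega$ vanishes. Hence
$$Y(t)f\in E,\qquad \Omega(Y(t)f,Y(s)f)=0 .$$
These polynomial identities extend to all $f\in E$. An operator $M$ is self-adjoint exactly when $\Omega(Mf,f)\equiv0$. Taking $s=0$ shows that each $Y(t)$ is self-adjoint. The identity then shows that $Y(s)Y(t)$ is self-adjoint, so the two factors commute. This is ii).

In the remaining case, for every $\tau\in\Theta$, each non-zero vector of $N_\tau$ is a common eigenvector of the $Y(t)$. Then $N_\tau$ lies in a single joint eigenspace. There are at most $n$ joint eigenspaces, and a given line lies in $V_\tau$ only for a null set of $\tau$. This gives i). ∎

Now define
$$N_x=\{e:\Phi_x(t)e\in V\text{ for all }t\ge0\},\qquad
C_x=\operatorname{span}_{t\ge0}\Phi_x(t)^{-1}W .$$
These are the unobservable and controllable subspaces of (7). In the coordinates $(q,p,s)$,
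$$V=\{(a,Aa,0)\},\qquad W^\perp=\{(a,-Ba,-D^Ta)\}.$$
Also, $C_x^\perp$ consists of the vectors that $\Phi_x(t)^{-T}$ keeps in $W^\perp$ for all $t\ge0$. Lemma 2 thus applies to $N_x$ with $Y=\Phi_x$ and $m=0$. It applies to $C_x^\perp$ with $Y=\Phi_x^{-T}$ and $m'=0$.

Almost every $x$ has a forward orbit dense in $\Lambda$. For such $x$, the subspaces $E$ of Lemma 2 are blocks or dual blocks. Indeed, $\dot YY^{-1}$ equals $J(\varphi_tx)$ or $-J(\varphi_tx)^T$. These matrices inherit the properties in i) or ii), which pass to all of $\Lambda$ and to the average. In case ii), the form $\Omega((M-\lambda)\cdot,\cdot)$ is antisymmetric for self-adjoint $M$, so every eigenspace has even dimension.

By Fubini's theorem, for almost every mirror and $\mu$-almost every $x$, the space $N_x$ lies in the sum of all blocks, and $C_x^\perp$ lies in the sum of all dual blocks. Fix such a mirror.

The definitions give $\Phi_x(t)N_x\subset N_{\varphi_tx}$ and $\Phi_x(t)C_x\supset C_{\varphi_tx}$ for $t\ge0$. The two dimensions are thus monotone along orbits. Since $\mu$ is invariant, both inclusions are equalities on an invariant set $X$ of full measure.

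Since $N_x\subset\ker P$ and $W\subset C_x$, equation (7) preserves the flag
$$0\subset C_x\cap N_x\subset C_x\subset\mathbb R^n \tag{11}$$
for every $K$. The evolution on $C_x\cap N_x$ and on $\mathbb R^n/C_x$ does not depend on $K$. The dual of the latter space is $C_x^\perp$, so by Lemma 1 the exponents on both are negative. It remains to contract
$$Q_x=C_x/(C_x\cap N_x),$$
which we give the quotient norm.

### C. Construction of the coupling

A **kick** replaces $(e_u,e_v)$ by $(Me_u,e_v)$, where $M$ has rank at most one. If $Pe\ne0$, a kick can add any prescribed $w\in W$ to $e$. Kicks preserve the flag (11).

**Lemma 3.** For $x\in X$, some finite sequence of kicks, separated by uncoupled evolution, induces the zero map on $Q_x$.

*Proof.* It suffices to steer any one vector $e\in C_x$ into $N$. A vector in $N$ stays there under all later kicks, so the vectors of a basis can be treated in turn. If $e\notin N_x$, wait until $Pe\ne0$ and restart the clock. Write $\Phi=\Phi_x$.

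Because $x\in X$, the spaces $\Phi(t)^{-1}W$ with $t\ge T$ span $C_x$ for every $T\ge0$. We can therefore choose times $0=t_0<\dots<t_k<\dots<t_l$ such that the spaces $\Phi(t_i)^{-1}W$ span $C_x$ both for $i\le k$ and for $i>k$. Refine this grid until every map $P\Phi(t_i)\Phi(t_{i-1})^{-1}|_W$ is invertible.

Jumps $w_i\in W$ at the times $t_i$ bring $e$ to zero exactly when
$$e+\sum_{i=0}^l\Phi(t_i)^{-1}w_i=0. \tag{12}$$
In the affine space of solutions of (12), either $(w_0,\dots,w_k)$ or $(w_{k+1},\dots,w_l)$ can be prescribed freely.

The jumps can be realized by kicks if the values $y_i=Pe(t_i^-)$ are all non-zero. We have $y_0\ne0$. For $1\le i\le k$, the value $y_i$ depends only on earlier jumps, and it depends invertibly on $w_{i-1}$. For $i>k$, equation (12) gives
$$y_i=-w_i-P\Phi(t_i)\sum_{j>i}\Phi(t_j)^{-1}w_j .$$
So no $y_i$ vanishes identically on the solution space. Finitely many proper affine subspaces cannot cover that space, and a solution with all $y_i\ne0$ exists. ∎

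*Proof of Proposition-IV in cases (b) and (c).* There are three steps.

*Step 1: bounded gains.* Since $\dim W\ge2$, the matrix $M$ of a kick is singular. It is therefore a limit of matrices with positive determinant, each of which is a finite product of exponentials $e^{-K_j}$. Applying the gain $K_j/h$ for a time $h$ produces the map $(e_u,e_v)\mapsto(e^{-K_j}e_u,e_v)$ as $h\to0$. Thus piecewise constant gains approximate any sequence of kicks.

Call a piecewise constant gain with rational entries and rational switching times a *schedule*. There are countably many schedules. Let $G_T$ be the measurable set of $x\in X$ for which schedules on $[0,T]$ make the induced map on $Q_x$ arbitrarily small. By Lemma 3, $\mu(G_T)>0$ for some integer $T$.

*Step 2: a gain that depends only on the state.* Equilibria and periodic points have measure zero. So the support of $\mu|_{G_T}$ contains a point that is neither. The orbit segment of this point over $[-1,T+1]$ has an embedded flow box. In this box, $\mu$ is the product of time with a transverse measure $\nu$. By Fubini's theorem, some cross-section at a time in $(-1,1)$ meets $G_T$ in a set $S$ with $\beta=\nu(S)>0$.

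Fix $0<\delta<1$. To each $y\in S$ assign the first schedule that makes the induced norm on $Q_y$ less than $\delta$. On some subset $S'$ with $\nu(S')\ge\beta/2$, only finitely many schedules occur. For $y\in S'$ and $0\le t<T$, let $K(\varphi_ty)$ be the value at time $t$ of the schedule of $y$. Set $K=0$ elsewhere. The arcs are disjoint, so $K$ is a well-defined, bounded, measurable function of the state.

A typical orbit crosses $S'$ with asymptotic frequency $\nu(S')$, and each passage contracts $Q$ by at least the factor $\delta$. The largest exponent on $Q$ is therefore at most
$$\max_\Lambda\|J\|+\tfrac12\beta\log\delta . \tag{13}$$
Since $\beta$ does not depend on $\delta$, this bound can be made as negative as we wish.

The Lyapunov exponents of a linear cocycle are those on the successive quotients of an invariant flag [20]. Hence (11) gives $\lambda_{\max}<0$. If no eigenvalue of $\bar J$ has two independent eigenvectors, there are no blocks or dual blocks. Then $Q_x=\mathbb R^n$, and (13) bounds $\lambda_{\max}$ itself.

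*Step 3: polynomial gains.* By the theorems of Lusin and Weierstrass, there are polynomials $K_j$, uniformly bounded on $\Lambda$, that converge to $K$ in $L^1(\mu)$. Let $\Psi^K_x(t)$ be the fundamental matrix of (7). The subadditive ergodic theorem gives
$$\lambda_{\max}(K)=\inf_{t>0}\frac1t\big\langle\log\|\Psi_x^K(t)\|\big\rangle .$$
For fixed $t$, Gronwall's inequality gives
$$\Big|\log\|\Psi^{K_j}_x(t)\|-\log\|\Psi^K_x(t)\|\Big|\le \text{const}\int_0^t\|K_j-K\|(\varphi_sx)\,ds ,$$
with a constant independent of $j$ and $x$. The average of the right side tends to zero. Hence $\limsup_j\lambda_{\max}(K_j)\le\lambda_{\max}(K)$, and $K_j$ has the required properties for large $j$. ∎

## V. Examples

As a first example, take the Sprott system used in [3],
$$\dot x=y,\qquad \dot y=x-z,\qquad \dot z=x+xz+ay,\qquad a>0 .$$
The identities $\langle x\dot x\rangle=\langle y\dot y\rangle=0$ give $\langle yz\rangle=\langle xy\rangle=0$. Hence $L_{xz}=0$, while $L_{xy}=-\langle y^2\rangle\ne0$ for any non-stationary motion. So $\xi=(0,1,0)$ lies in the range of $L$.

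The partner in [3] corresponds to $\eta=\xi$. It is a mirror in our sense, but it has $J_{vv}=0$. Choosing $\eta=(0,1,-1)$ instead gives the AS variable $v=y-z$ and the coupled pair
$$\begin{aligned}
\dot x_i&=\omega_iv_i+z_i+\tfrac\varepsilon2(x_j-x_i),\\
\dot z_i&=x_i+x_iz_i+a(\omega_iv_i+z_i)+\tfrac\varepsilon2(z_j-z_i),\\
\dot v_i&=-av_i-\omega_i(1+a+x_i)z_i,
\end{aligned} \tag{14}$$
with $\omega_1=1$, $\omega_2=-1$ and $j\ne i$. Now $J_{vv}=-a$ at every point. For $\varepsilon>2b+b^2/a$, the estimate in Proposition-III gives uniform exponential decay of (7) along every orbit in $\Lambda$, including unstable periodic ones.

As a second example, consider a chain in which $\dot x_k$ depends only on $x_1,\dots,x_{k+1}$, and $\langle\partial F_k/\partial x_{k+1}\rangle\ne0$ for $k<n$. Then $\bar J-\lambda I$ has a triangular minor of order $n-1$ with non-zero diagonal. No eigenvalue of $\bar J$ can have two independent eigenvectors. The PR model has this form in the order $(z,x,y)$, and the Rössler system has it in the order $(y,x,z)$. Proposition-III therefore applies to every rotating motion of these systems.

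The scalar equation
$$x^{(n)}=h(x,\dot x,\dots,x^{(n-1)})$$
is such a chain for every $n$ and every smooth $h$. Integration by parts shows that $L$ vanishes between derivatives of equal parity. It also gives
$$\langle x^{(2k)}x^{(2l+2)}\rangle=-\langle x^{(2k+1)}x^{(2l+1)}\rangle,\qquad 0\le k,l<\lfloor n/2\rfloor .$$
The Gram matrix on the right is non-singular unless $x(t)$ is a finite sum of harmonics. Every chaotic motion of this equation therefore has $r=\lfloor n/2\rfloor$. Proposition-IV gives MS with exactly that many AS variables and an arbitrarily negative transverse exponent. No SRB assumption is needed here.

## VI. Discussions and Conclusions

The rule of [3] operates on a $3\times3$ linear matrix and can fail to reverse the rotation. The mirrors (5) work for any vector field in any dimension. They reverse the mean rotation in all planes, and they attain the minimum number $\tfrac12\operatorname{rank}L$ of AS variables. The mirror also determines in advance which variables will be in CS and which in AS.

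The results have some limits. The CS and AS variables are in general linear combinations of the original ones, and choosing them requires the average $L$. For chaotic motion with $r\ge2$, our coupling coefficients depend on the state, and the proof does not bound their size or degree. We do not know whether constant coefficients always suffice in that case. Stability refers to $\mu$-typical orbits, so it does not exclude bubbling near exceptional ones. Noise and parameter mismatch are not treated.

In summary, the universality suggested in [1] holds in a precise form. Every stable limit cycle and every hyperbolic SRB attractor with non-zero mean rotation has counter-rotating partners that reach stable MS, under a diffusive coupling that neither transmits nor forces the AS variables.
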